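\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\title{Chaotic scattering of excited solitary waves:\\ A rigorous singular map without weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that Goodman's two-mode model of kink--antikink collisions is governed by a singular iterated map, without assuming that the coupling is weak. The map holds when the internal mode is excited before the collision and one parameter $\Lambda$, built from the frequency and amplitude of that mode, is large. For any fixed coupling and frequency this is so at all high energies. The energy exchanged in a collision is exponentially small in $\Lambda$. We find its asymptotic form and determine when it agrees with the Melnikov prediction. Its prefactor is a Stokes constant, which we show to be nonzero by a positivity argument. It follows that, for every value of its parameters, the model has scattering solutions with any number of bounces, and that the incoming data which lead to permanent capture form a set of full Hausdorff dimension.
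\end{abstract}

\noindent\textbf{Two solitary waves that can vibrate may bounce several times before they part, and the outcome depends very sensitively on how they approach. The usual explanation reduces a small system of differential equations to an iterated map, by a formal expansion in the strength of the coupling between motion and vibration. Here we obtain such a map with error bounds, and with no restriction on that strength. What makes this possible is that a fast or strong vibration makes the collision slow compared with the vibration itself. We then use the map to prove that the scattering is chaotic for every choice of the model's constants.}

\section{Introduction}
\label{sec:intro}

In the $\phi^4$ equation, a slowly colliding kink and antikink may be captured, or may escape after two or more bounces. Campbell, Schonfeld and Wingate~\cite{CSW} traced this to an exchange of energy with an internal mode. Goodman~\cite{Goo} studied the mechanism in the collective coordinate model
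\begin{equation}
\label{eq:model}
m\ddot X+U'(X)+\e F'(X)A=0,\qquad \ddot A+\w^2A+\e F(X)=0,
\end{equation}
where $U=e^{-2X}-e^{-X}$ and $F=e^{-X}$. Here $X$ is the separation of the waves and $A$ is the displacement of the mode. The energy
\[
H=\tfrac m2\dot X^2+U(X)+\tfrac12(\dot A^2+\w^2A^2)+\e F(X)A
\]
is conserved. We take $m,\w,\e>0$, since the sign of $\e$ can be absorbed in $A$.

For $\e\ll1$, Goodman used Melnikov integrals and matched expansions to derive a singular map from one collision to the next. Its new feature was that the mode may be excited before the first collision. He then exhibited a horseshoe and multi-bounce orbits of the map. The derivation is formal, so these conclusions concern the map rather than~\eqref{eq:model}.

We treat excited waves in~\eqref{eq:model} itself, and we remove the assumption $\e\ll1$. For $H>0$ put
\begin{equation}
\label{eq:Lambda}
a=\frac{\sqrt{2H}}{\w},\qquad \Lambda=\sqrt{2m\w^2+\tfrac12\e^2a^2},\qquad \beta=\frac{\e a}{\Lambda}\in(0,\sqrt2).
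\end{equation}
Thus $a$ is the amplitude of the mode when it holds all the energy. We assume that $\e$ is bounded above, that $a$ is bounded below, and that $\Lambda$ is large. This covers high frequencies, and it covers high energies for \emph{any} fixed $m,\w,\e$. There are three results.
\begin{enumerate}
\item Collisions of slow waves obey a singular map with controlled errors (Theorem~\ref{thm:map}). A collision at phase $\theta$ of the mode changes the translational energy by
\[
-m\w^2\beta\,\Theta(\beta)\,e^{-\Lambda}\sin\theta
\]
to leading order. The function $\Theta$ is universal and strictly positive. The formula of~\cite{Goo} is the limit $\e^2a^2\ll\w$, and it fails outside that limit.
\item Every sequence of sufficiently long intervals between bounces is realized, with prescribed small incoming and outgoing speeds (Theorem~\ref{thm:symbols}).
\item For a fixed small incoming speed, the phases that lead to permanent capture have Hausdorff dimension at least $1-C/\Lambda$ (Theorem~\ref{thm:dim}). Hence, for all $m,\w,\e>0$, the captured incoming data have full dimension (Corollary~\ref{cor:full}).
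\end{enumerate}

Section~\ref{sec:prelim} reviews earlier work and averages the model on an energy level. Section~\ref{sec:derivation} derives the map, and section~\ref{sec:interp} compares it with that of~\cite{Goo}. Section~\ref{sec:analysis} analyzes its dynamics. Section~\ref{sec:discussion} describes what remains open.

\section{Further preliminaries}
\label{sec:prelim}

\subsection{Background}

Separatrix maps for solitary wave collisions were developed by Goodman and Haberman~\cite{GH04,GH07}. Collisions of initially excited kinks have since been simulated in detail; see for example~\cite{AQN}. For weak coupling at fixed frequency, multi-pulse orbits can be treated by the Melnikov method of Camassa, Kova\v{c}i\v{c} and Tin~\cite{CKT}. The closest rigorous work on a collective coordinate model is by Gomide, Guardia and Seara~\cite{GGS}. They justified the exponentially small critical velocity of a sine-Gordon kink at a weak defect. Their results concern one passage of the defect, in a regime where the Melnikov prediction is correct.

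When that prediction fails, the splitting of separatrices is governed by a Stokes constant of an inner equation~\cite{BFGS}. The difficulty is then to show that this constant is not zero. Borondo, Fontich and Mart\'in~\cite{BFM} proved chaotic scattering at high energy for an atom meeting a corrugated Morse surface, provided that a coefficient of this kind does not vanish. Our result needs no such condition. We borrow the idea of using positivity of a Borel transform from Gelfreich and Sauzin~\cite{GS}, who used it for the H\'enon map. The strategy of replacing a small coupling by a large conserved quantity is that of Guardia, Mart\'in and Seara~\cite{GMS} in celestial mechanics.

Lau, Finn and Ott~\cite{LFO} conjectured that the singularities of a nonhyperbolic scattering function have full dimension. In restricted three-body problems, invariant sets of full dimension have been obtained for generic parameters in Newhouse domains~\cite{GK,GMP}. Our argument uses no tangencies and holds for every parameter value. It relies on strong expansion, as does Duarte's construction of large horseshoes for the standard map~\cite{Dua}.

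\subsection{The model on an energy level}

Fix $m,\e_0,a_0>0$. Throughout,
\begin{equation}
\label{eq:standing}
0<\e\le\e_0,\qquad a\ge a_0,\qquad \Lambda\ge\Lambda_0(m,\e_0,a_0),
\end{equation}
with $\Lambda_0$ sufficiently large. The constants $c$ and $C$, and those in $O(\cdot)$ and $\asymp$, depend only on $m,\e_0,a_0$. A term $o(1)$ tends to zero uniformly as $\Lambda\to\infty$.

A solution that arrives from infinity with speed $v>0$ satisfies, after a shift of time,
\begin{equation}
\label{eq:data}
X=-vt+o(1),\qquad A=A_0\cos(\w t-\varphi)+o(1)\qquad(t\to-\infty).
\end{equation}
Since the coupling decays exponentially, the \emph{incoming data} $(v,A_0,\varphi)$ determine the solution, and it depends smoothly on them. Its energy is $H=(mv^2+\w^2A_0^2)/2$. We call it \emph{captured} if $X$ is bounded for $t\ge0$.

Define
\[
\delta=(\Lambda^2-m\e^2)^{-1/2},\qquad b=\e a\delta,\qquad g=m/a^2,\qquad \mu=m\w^2\delta^2 .
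\]
Then $0<b<2$, $0<g\le g_0:=m/a_0^2$, $b^2g=m\e^2\delta^2$, and
\begin{equation}
\label{eq:mu}
2\mu=1-\tfrac12b^2+b^2g.
\end{equation}
Write $A=B\cos\theta$, $\dot A=-\w B\sin\theta$, $\dot X=\w P$ and $e^{-X}=m\w^2\delta\eta$. Shift $X$ by a constant so that $\eta=e^{-X}$, and put $\zeta=\delta\eta$. For small $\eta$ and $P$ we have $\dot\theta=\w(1+O(\eta))$, so $\theta$ can serve as the time. The standard reduction to an energy level gives Hamilton's equations for $(X,P)$ with Hamiltonian $K=(a^2-B^2)/2m$. Conservation of energy determines $K$ implicitly:
\begin{equation}
\label{eq:K}
K=\tfrac12P^2+\mu\eta^2-\zeta+b\eta\cos\theta\,\sqrt{1-2gK}.
\end{equation}
A prime will denote $d/d\theta$. Until section~\ref{sec:themap} we regard $\delta$, $b\in[0,2]$ and $g\in[0,g_0]$ as independent parameters, with $\mu$ given by~\eqref{eq:mu}.

As a function of $(\eta,P,\zeta,\theta)$, the Hamiltonian has two symmetries:
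\begin{equation}
\label{eq:sym}
(P,\theta)\mapsto(-P,-\theta),\qquad (\eta,\theta)\mapsto(-\eta,\theta+\pi)\ \text{ with $\zeta$ fixed}.
\end{equation}
The first is time reversal. The second is a symmetry of the flow when $\delta=0$. Let $\lambda=|\eta|+|P|+|\zeta|^{1/2}$.

\begin{lemma}
\label{lem:average}
There is a real-analytic, $2\pi$-periodic canonical change of variables, which moves $X$ and $P$ by $O(|b\eta|)$, after which the Hamiltonian is $K_0+R$ with
\begin{equation}
\label{eq:NF}
K_0=\tfrac12(P^2+\eta^2)-\zeta,\qquad |R|\le C|b\eta|\lambda^3 .
\end{equation}
The change of variables and $R$ are holomorphic for small $\lambda$, for $|\Imag\theta|<3$, and for $(b,g)$ in a complex neighborhood of $[0,2]\times[0,g_0]$. They respect~\eqref{eq:sym} and depend on $\delta$ only through $\zeta$.
\end{lemma}

\begin{proof}
Treat $\eta,P,\zeta$ as independent variables of weights $1,1,2$. Then $\partial_X=-\eta\partial_\eta-\zeta\partial_\zeta$, and the Poisson bracket of terms of weights $i$ and $j$ has weight $i+j-1$.

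The substitution $P\to P+b\eta\sin\theta$ is canonical and subtracts $b\eta\cos\theta$ from the Hamiltonian. This removes the term of weight one. The terms of weight two become
\[
\tfrac12(P+b\eta\sin\theta)^2+\mu\eta^2-\zeta-b^2g\eta^2\cos^2\theta .
\]
Their mean over $\theta$ is $K_0$, by~\eqref{eq:mu}. The whole new Hamiltonian differs from $K_0$ by a multiple of $b\eta$.

For $j=2$ and then $j=3$, let $\chi_j$ be the function of mean zero for which $\partial_\theta\chi_j$ is the oscillating part of the terms of weight $j$. The time-one flow of $\chi_j$, with $\theta$ frozen, removes that part and otherwise changes only terms of higher weight. Each $\chi_j$ is divisible by $b\eta$, and hence so is every bracket with it. It is odd under the first symmetry and even under the second, so both symmetries survive. They force the mean of the Hamiltonian to be even in $P$ and in $\eta$. Such a function has no term of weight three. What remains is $K_0$ plus $b\eta$ times terms of weight at least three.
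\end{proof}

We keep the same letters for the new variables. The averaged system $K_0$ is again a Morse oscillator. Its separatrix is
\begin{equation}
\label{eq:sep}
\eta_0(s)=\frac{2\delta}{1+\delta^2s^2},\qquad P_0(s)=\delta s\,\eta_0(s),\qquad P_0\pm i\eta_0=\frac{2}{s\mp i/\delta}.
\end{equation}
The poles at $s=\pm i/\delta$ will produce the factor $e^{-\Lambda}$.

\section{Derivation of the discrete map}
\label{sec:derivation}

\subsection{Orbits asymptotic to infinity}

We use two systems of coordinates $(s,E)$, both with $E=K_0$. In each the equations have the form
\begin{equation}
\label{eq:G}
s'=1+G_1(s,E,\theta),\qquad E'=G_2(s,E,\theta),
\end{equation}
and the following lemma constructs the orbits that arrive from infinity with zero speed.

\begin{lemma}
\label{lem:manifold}
Let $\Omega\subset\mathbb C$ be open and let $d$ be a nonnegative $1$-Lipschitz function. Suppose that $s-t\in\Omega$ and $d(s-t)\ge c(d(s)+t)$ for all $s\in\Omega$ and $t\ge0$. Let $G$ be holomorphic and $2\pi$-periodic in $\theta$, with
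\begin{equation}
\label{eq:Gbound}
|G_1|\le C(d^{-2}+d^2|E|),\qquad |G_2|\le Cd^{-5},
\end{equation}
within distance $cd(s)$ of each $s\in\Omega$, for $|E|<cd^{-2}$ and $|\Imag\theta|<3$. If $\inf_\Omega d\ge\kappa_0(c,C)$, then there is a holomorphic $2\pi$-periodic solution $Z=(S,E)$ of
\begin{equation}
\label{eq:inv}
(\partial_s+\partial_\theta)Z=(1,0)+G(Z,\theta),\qquad |S-s|\le C_1d^{-1},\quad |E|\le C_2d^{-4},
\end{equation}
for $s\in\Omega$. It is unique on each ray $\{(s-t,\theta-t):t\ge0\}$, and it is holomorphic in any parameters on which $G$ depends holomorphically.
\end{lemma}

\begin{proof}
On a ray we must solve
\[
Z(s,\theta)=(s,0)+\int_0^\infty G\bigl(Z(s-t,\theta-t),\theta-t\bigr)\,dt .
\]
Choose $C_2$ and then $C_1$ large. By~\eqref{eq:Gbound}, the right side preserves the bounds in~\eqref{eq:inv}. Where such bounds hold, Cauchy's estimate gives
\begin{equation}
\label{eq:DG}
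DG=\begin{pmatrix}O(d^{-3})&O(d^{2})\\ O(d^{-6})&O(d^{-3})\end{pmatrix}.
\end{equation}
In the norm $\sup d\,|S-s|+L\sup d^4|E|$, the Lipschitz constant of the right side is therefore at most $C(L^{-1}+L\kappa_0^{-2})$. Taking $L$ and then $\kappa_0$ large gives a contraction.
\end{proof}

\subsection{The flight between collisions}

The first coordinates are the time and energy of the averaged motion. With $\nu^2=2E$, set
\begin{equation}
\label{eq:chart1}
\frac1\eta=\rho(s,E)=\frac{\cosh\nu s}{\delta+\sqrt{\delta^2+2E}}+\delta\,\frac{\cosh\nu s-1}{\nu^2},\qquad P=\frac{\rho_s}{\rho}.
\end{equation}
These coordinates are canonical, so $G=(R_E,-R_s)$. For $E<0$, the function $\rho$ has period $T(E)=2\pi/\sqrt{-2E}$ in $s$. A \emph{collision} is a crossing of $s=0$, which is the closest approach of the averaged motion.

Put $d=|s|+1/\delta$ and consider the set
\[
|\Imag s|\le\tfrac14(|\Real s|+1/\delta),\qquad |E|\le c\delta^2,\qquad|\nu s|\le5 .
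\]
On it $|\rho|\asymp\delta d^2$ and $|\rho_s|\le C\delta d$. Indeed, for large $|\delta s|$ the second term of $\rho$ dominates, because $(\cosh x-1)/x^2$ has no zero in $|x|<2\pi$. For bounded $|\delta s|$ and small $c$, the product $\delta\rho$ is close to $(1+\delta^2s^2)/2$. Hence $\lambda\le C/d$ and $|R|\le Cd^{-4}$. On a slightly smaller set, Cauchy's estimate gives
\begin{equation}
\label{eq:Rder}
R_E=O(d^{-2}),\quad R_s=O(d^{-5}),\quad R_{sE}=O(d^{-3}),\quad R_{EE}=O(1).
\end{equation}

Apply Lemma~\ref{lem:manifold} with $\Omega=\{|\Imag s|<1/(8\delta),\ \Real s<1/\delta\}$ and invert $S$. This gives an invariant graph $E=f^-(s,\theta)$ of incoming orbits. By time reversal, $f^+(s,\theta)=f^-(-s,-\theta)$ is an invariant graph of outgoing orbits. Both $f^\pm$ and $f^\pm_s$ are $O(d^{-4})$.

At a collision with phase $\theta$, define $w^\pm=E-f^\pm(0,\theta)$. These numbers measure the energy after and before the collision, and they satisfy exactly
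\begin{equation}
\label{eq:kick}
w^+-w^-=M(\theta):=f^-(0,\theta)-f^+(0,\theta).
\end{equation}

\begin{proposition}
\label{prop:flight}
Consider a collision at phase $\theta_0$ with $|w^+|\le\delta^3$.
\begin{enumerate}
\item[(i)] If $w^+\ge0$, the solution escapes without another collision. Its final speed is continuous in $(w^+,\theta_0)$ and satisfies $v^2=2\w^2w^+(1+O(\delta^2))$. Every solution that escapes with speed $0<v\le\w\delta^{3/2}$ arises in this way.
\item[(ii)] If $w^+<0$, there is a next collision, at $\theta_1=\theta_0+T(w^+)(1+O(\delta^2))$. There $w^-=w^+(1+O(\delta^2))$.
\item[(iii)] If $T=\theta_1-\theta_0\ge\delta^{-2}$, exactly one such flight leads from $\theta_0$ to $\theta_1$. Its initial value of $w^+$ and final value of $w^-$ are analytic functions $W^\pm(\theta_0,\theta_1)$, and
\begin{gather*}
W^\pm=-2\pi^2T^{-2}(1+O(\delta^2)),\qquad |\nabla W^\pm|\le C\delta^2T^{-2},\\
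\partial_{\theta_1}W^+=4\pi^2T^{-3}(1+O(\delta)).
\end{gather*}
\end{enumerate}
The time-reversed statements hold for $w^-$.
\end{proposition}

\begin{proof}
Let $w=E-f^+(s,\theta)$ along the solution. Since $w=0$ is invariant, \eqref{eq:Rder} gives $w'=O(d^{-3})w$. Also $s'=1+O(d^{-2})$. Therefore
\begin{equation}
\label{eq:leg}
w=w^+(1+O(\delta^2)),\qquad s=\theta-\theta_0+O(\delta),
\end{equation}
as long as $|\nu s|\le4.5$. This also holds for complex $w^+$ and for $|\Imag\theta_0|\le1$, if $\theta$ runs along a segment to a real endpoint. Once $|s|\ge c|w^+|^{-1/2}$ we have $f^+=O(|w^+|^2)$, and so $E=w^+(1+O(\delta^2))$.

(i) If $w^+=0$, the solution stays on the graph and escapes with zero speed. If $w^+>0$, follow it until $\eta=w^+/\delta$. There $\cosh\nu s\approx3$, so~\eqref{eq:leg} still applies. In the region
\[
\eta\le w^+/\delta,\qquad P>0,\qquad w^+/2\le K_0\le2w^+,
\]
we have $P\asymp\lambda\asymp\sqrt{w^+}$. By~\eqref{eq:NF}, $X'\ge c\sqrt{w^+}$ and $|K_0'|\le C\eta\lambda^4$. Thus $\eta$ decays exponentially, and the total change of $K_0$ is $O((w^+)^{5/2}/\delta)=O(\delta^2w^+)$. The solution stays in the region, and $K_0$ converges locally uniformly to $v^2/2\w^2$. For the converse, put $w^+=v^2/2\w^2$ in the definition of the region and run the same estimates backward to $s=0$.

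(ii) At $\theta=\theta_0+T(w^+)/2$ we have $s=\frac12T(E)(1+O(\delta^2))$, so $|\nu s|\approx\pi$. Replace $s$ by $s-T(E)$, which describes the same point. Then continue to $s=0$, using $E-f^-$ in place of $E-f^+$.

(iii) Fix the real midpoint $\theta_*$ of the two phases, and let $\theta_0,\theta_1$ vary in complex discs of radius one. Let $w^+$ vary in the disc of relative radius $1/10$ about $E^0=-2\pi^2/T^2$. The value of $E$ at $\theta_*$ is a holomorphic function $w^+(1+O(\delta^2))$. It can be inverted for $|E/E^0-1|<1/20$, giving
\[
w^+=E(1+O(\delta^2)),\qquad s^+=\theta_*-\theta_0+O(\delta)
\]
as holomorphic functions of $(E,\theta_0)$, where $s^+$ is the value of $s$ at $\theta_*$. Going backward from $\theta_1$ gives $w^-$ and $s^-=\theta_*-\theta_1+O(\delta)$ in the same way.

The two halves join when $s^+-s^-=T(E)$, that is, when
\[
T(E)=\theta_1-\theta_0+O(\delta).
\]
By Rouch\'e's theorem this has a unique solution $T(E)$, holomorphic in $(\theta_0,\theta_1)$. Cauchy's estimate shows that its derivatives in $\theta_0$ and $\theta_1$ are $-1+O(\delta)$ and $1+O(\delta)$. It also gives $\partial_Ew^\pm=1+O(\delta^2)$, and derivatives $O(\delta^2E)$ of $w^\pm$ in the phases at fixed $E$. Since $w^+$ depends on $\theta_1$ only through $E$, the stated bounds follow. By (ii), every real flight between the two phases lies in the discs used here, which proves uniqueness.
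\end{proof}

\subsection{The energy exchanged in a collision}

It remains to find the function $M$ in~\eqref{eq:kick}.

\begin{proposition}
\label{prop:split}
There is a continuous real function $\Theta(b,g)$ on $[0,2]\times[0,g_0]$, with $\Theta(0,g)=2\pi$, such that
\[
M(\theta)=-b\,e^{-1/\delta}\bigl(\Theta(b,g)\sin\theta+o(1)\bigr)\qquad(\delta\to0).
\]
The error is small in $C^1$, uniformly in $b$ and $g$.
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates that reach the poles.} Let $q=\delta s$, and now let $d=\min|s\mp i/\delta|$. Write
\begin{equation}
\label{eq:chart2}
\eta=(1+4x)\,\eta_0(s),\qquad P=(1+3x)\,P_0(s).
\end{equation}
Then
\[
K_0=\eta_0^2\bigl[(q^2+2)x+\tfrac12(9q^2+16)x^2\bigr].
\]
Within distance $d/10$ of the strip $|\Imag s|<1/\delta$, the point $q$ stays away from $\pm i\sqrt2$. There~\eqref{eq:sep} gives $|\eta_0^2(q^2+2)|\asymp d^{-2}$ and $\lambda\le C/d$. So $x$ is a holomorphic function of $s$ and $E=K_0$ for $|E|<cd^{-2}$, and $x=O(d^2E)$.

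Freeze $d$ at a base point. The map $(s/d,x)\mapsto(\log\eta,\,d\cdot P)$ has bounded derivatives. Its determinant at $x=0$ is $-d^2\eta_0^2(q^2+2)$, which is bounded away from zero. In the variables $(\log\eta,\,d\cdot P)$, the vector fields of $K_0$ and $R$ are $O(d^{-1})$ and $O(d^{-3})$. The first conserves $E$ and gives $s'=1$ when $E=0$. Hence~\eqref{eq:Gbound} holds. Lemma~\ref{lem:manifold} gives a solution $Z$ on
\[
\Omega=\{s:\ 1/\delta-|\Imag s|>\max(\kappa_0,\Real s)\}.
\]
At $b=0$ we have $R=0$ and $Z=(s,0)$. By the Schwarz lemma, the bounds in~\eqref{eq:inv} gain a factor $|b|$.

\emph{Step 2: the inner limit.} Put $s=i/\delta+\sigma$. Then $q=i+\delta\sigma$ and $\eta_0=2/(\sigma(2i+\delta\sigma))$, so the equations in $(\sigma,E)$ extend holomorphically to $\delta=0$. The limiting system is~\eqref{eq:K} with $\zeta=0$, written in the new coordinates. It satisfies~\eqref{eq:Gbound} with $d=|\sigma|$. Lemma~\ref{lem:manifold} gives a solution $Z_0$ on the sector $|\arg(-\sigma-2\kappa_0)|<3\pi/4$. This sector contains every $\sigma$ with $\Real\sigma\le0$ and $|\sigma|>2\kappa_0$.

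By Montel's theorem and uniqueness on rays,
\[
Z(i/\delta+\sigma,\theta)-(i/\delta,0)\longrightarrow Z_0(\sigma,\theta)\qquad(\delta\to0).
\]
The convergence is locally uniform in $(\sigma,\theta,b,g)$ near $\sigma=-ir$, for $r>2\kappa_0$. Both sides equal $(\sigma,0)$ at $b=0$, so their difference divided by $b$ also tends to zero.

\emph{Step 3: the difference of the manifolds.} Let $b>0$ and $g$ be real. Choose a real $\tau=O(b\delta)$ such that $S(\tau,\cdot)$ has mean zero. Define
\begin{gather*}
Z^u(s,\theta)=Z(s+\tau,\theta),\qquad Z^s(s,\theta)=\bigl(-S^u(-s,-\theta),\,E^u(-s,-\theta)\bigr),\\
\Delta=(\Delta_1,\Delta_2)=(Z^u-Z^s)/b .
\end{gather*}
Both $Z^u$ and $Z^s$ solve the equation in~\eqref{eq:inv}. Hence $(\partial_s+\partial_\theta)\Delta=\mathsf A\Delta$, where the matrix $\mathsf A$ obeys~\eqref{eq:DG}. At $s=0$, the vector $\Delta$ is real with mean zero, and $\Delta_2$ is odd in $\theta$.

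Restrict to $s=i(1/\delta-r)$ with $3\kappa_0\le\kappa\le r\le1/\delta$, so that $d=r$. Let $f^k$ denote the Fourier coefficients of $f$, and use the algebra norm $\|f\|=\sum_k|f^k|e^{|k|}$. With $Q=-i\mathsf A\Delta$ we have $\partial_r\Delta^k=-k\Delta^k+Q^k$. Thus
\begin{align}
\Delta^k(r)&=e^{-k(r-\kappa)}\Delta^k(\kappa)+\int_\kappa^re^{-k(r-t)}Q^k(t)\,dt, &&k\ge1,\label{eq:pos}\\
\Delta^k(r)&=e^{-|k|(1/\delta-r)}\Delta^k(1/\delta)-\int_r^{1/\delta}e^{-|k|(t-r)}Q^k(t)\,dt, &&k\le0.\label{eq:neg}
\end{align}
At $r=1/\delta$ we have $\Delta^0=0$ and $\Delta^{-k}=\overline{\Delta^k}$. So the boundary terms in~\eqref{eq:neg} are controlled by~\eqref{eq:pos}.

Suppose that $\|Q_i(t)\|\le e^{-t}h(t)$, where $h$ is a positive combination of powers $t^p$ with $|p|\le3$. Since $h(t)\le(1+t-r)^3h(r)$ for $t\ge r$, the two formulas give
\begin{equation}
\label{eq:star}
e^r\|\Delta_i(r)\|\le C\Bigl(e^\kappa\|\Delta_i(\kappa)\|+\int_\kappa^rh(t)\,dt+h(r)\Bigr),
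\end{equation}
with $C$ independent of $\kappa$.

Let $\alpha_1=\sup e^rr^{-3}\|\Delta_1\|$ and $\alpha_2=\sup e^r\|\Delta_2\|$. By~\eqref{eq:DG}, we may take $h=C(\alpha_1+\alpha_2t^2)$ for $i=1$ and $h=C(\alpha_1+\alpha_2)t^{-3}$ for $i=2$. Hence
\[
\alpha_1\le C_\kappa+C\kappa^{-2}\alpha_1+C\alpha_2,\qquad \alpha_2\le C_\kappa+C\kappa^{-2}(\alpha_1+\alpha_2).
\]
Fixing $\kappa$ large, we obtain $\alpha_1+\alpha_2\le C$.

Now $\|Q_2\|\le Ce^{-r}r^{-3}$. By~\eqref{eq:pos}, the modes $k\ge2$ of $\Delta_2$ have total norm $O(e^{-r}r^{-3})$. The first mode satisfies
\begin{equation}
\label{eq:first}
e^r\Delta_2^1(r)=c_\delta+O(r^{-2}),\qquad c_\delta:=e^{1/\delta}\Delta_2^1(1/\delta).
\end{equation}
Using~\eqref{eq:neg} for the other modes gives the first of the bounds
\begin{equation}
\label{eq:refined}
\|\Delta_2\|\le Ce^{-r}(|c_\delta|+r^{-2}),\qquad \|\Delta_1\|\le Ce^{-r}(|c_\delta|r^3+r).
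\end{equation}
The second then follows from~\eqref{eq:star} with $h=C(1+|c_\delta|t^2)$.

For fixed $r$, Step 2 shows that $\Delta(r)$ converges as $\delta\to0$, uniformly in $(b,g)$. Its limit is continuous in $(b,g)$, including at $b=0$. By~\eqref{eq:first}, $c_\delta$ converges uniformly to a continuous limit $c_0(b,g)$. The bounds~\eqref{eq:refined} persist at $\delta=0$ for all $r\ge\kappa$. Since $\Delta_2$ is real and odd at $s=0$, the number $c_\delta$ is imaginary. Set $\Theta=-2ic_0$. Then, for $|\Imag\theta|\le1$,
\begin{equation}
\label{eq:ats0}
\Delta_2|_{s=0}=-e^{-1/\delta}(\Theta\sin\theta+o(1)),\qquad \Delta_1|_{s=0}=O(\delta^{-3}e^{-1/\delta}).
\end{equation}

\emph{Step 4: return to the section.} Let $s^u(\theta)$ and $s^s(\theta)$, both $O(\delta)$, be the zeros of $S^u(\cdot,\theta)$ and $S^s(\cdot,\theta)$. These points are collisions, with $E=O(\delta^4)$. A real orbit on $Z^s$ escapes with zero speed and without another collision, so it has $w^+=0$ by Proposition~\ref{prop:flight}. Likewise $w^-=0$ on $Z^u$. Therefore
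\[
M(\theta)=E^u(s^u,\theta)-E^s(s^s,\theta).
\]
Take $|\Imag\theta|\le1/2$. Integrating the equation for $\Delta$ along a characteristic of length $O(\delta)$ shows that~\eqref{eq:ats0} also holds at $s=s^u$. It follows that $s^u-s^s=O(b\delta^{-3}e^{-1/\delta})$. Since $\partial_sE^s=O(\delta^5)$,
\[
M=b\Delta_2(s^u,\theta)+O(b\delta^2e^{-1/\delta}).
\]
This is the stated formula, and Cauchy's estimate gives it in $C^1$.

\emph{Step 5: the value at $b=0$.} Fix $\delta$ and let $b\to0$. By the integral equation in Lemma~\ref{lem:manifold}, $\Delta_2|_{s=0}$ tends to the integral of $\{K_0,\partial_bR|_{b=0}\}$ along the separatrix. The function $\partial_bR|_{b=0}$ differs from $\eta\cos\theta\sqrt{1-2gK_0}$ by the total derivative, along the flow of $K_0$, of a function divisible by $\eta$. That derivative does not contribute. The limit is thus
\[
\int_{-\infty}^\infty P_0\eta_0\cos(\theta+t)\,dt=-\int_{-\infty}^\infty\eta_0\sin(\theta+t)\,dt=-2\pi e^{-1/\delta}\sin\theta .
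\]
The convergence of $c_\delta$ is uniform in $b$, so $\Theta(0,g)=2\pi$.
\end{proof}

\subsection{The Stokes constant}

Proposition~\ref{prop:split} gives the size of $M$ only if $\Theta\ne0$. Write $\Theta(b)=\Theta(b,0)$. This function depends only on the limiting system with $\delta=g=0$,
\begin{equation}
\label{eq:inner}
X''=2\mu e^{-2X}+be^{-X}\cos\theta,\qquad 2\mu=1-\tfrac12b^2 .
\end{equation}

\begin{proposition}
\label{prop:stokes}
$\Theta(b)>0$ for $0\le b\le\sqrt2$.
\end{proposition}

\begin{proof}
By continuity and $\Theta(0)=2\pi$, it suffices to show that $\Theta$ has no zero. Suppose that $\Theta(b)=0$ for some $b\in(0,\sqrt2]$. We derive an upper bound on a Borel transform, and then a lower bound that contradicts it.

\emph{The upper bound.} Put $r=i\sigma$, now complex. Undo the change of variables of Lemma~\ref{lem:average} along $Z_0$, and write the original variable as $\eta=e^{u^u}/r$. The function $u^u(r,\theta)$ is holomorphic and $O(1/|r|)$ on a neighborhood of $\{\Imag r\le0,\ |r|\ge\kappa\}$. The limit of $Z^s$ gives in the same way, for $\Imag r\ge0$ and real $\theta$,
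\begin{equation}
\label{eq:real}
u^s(r,\theta)=\overline{u^u(\bar r,-\theta)} .
\end{equation}
Both functions solve~\eqref{eq:inner}, which becomes
\begin{equation}
\label{eq:u}
-(\partial_\theta+i\partial_r)^2u=b\eta\cos\theta+2\mu\eta^2-r^{-2},\qquad \eta=e^u/r .
\end{equation}

Let $J=u^s-u^u$ on the real axis. For $r\ge\kappa$, the coordinates~\eqref{eq:chart2} and the bounds~\eqref{eq:refined} with $c_0=0$ give
\[
\|J(r)\|\le C\bigl(r^{-1}\|\Delta_1\|+r^2\|\Delta_2\|\bigr)\le Ce^{-r}.
\]
Combine the second symmetry in~\eqref{eq:sym} with complex conjugation. By uniqueness of $Z_0$, we get $u(r,\theta)=\overline{u(-\bar r,\theta+\pi)}$ for both functions. Hence $\|J(r)\|\le Ce^{-|r|}$ on the negative axis as well.

Let $u$ equal $u^s$ above the real axis and $u^u$ below it. Cauchy's formula on the two halves of $|r|>\kappa$ gives
\[
2\pi i\,u(r)=\int_{t\in\mathbb R,\,|t|\ge\kappa}\frac{J(t)\,dt}{t-r}-\oint_{|t|=\kappa}\frac{u(t)\,dt}{t-r}.
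\]
Expanding in $1/r$, we find that $u$ has one asymptotic series $\sum_{n\ge0}a_n(\theta)r^{-n-1}$ in sectors about both halves of the imaginary axis. Its Borel transform is
\[
\hat u(\xi)=\sum_{n\ge0}\frac{a_n\xi^n}{n!}=\frac1{2\pi i}\Bigl(\oint_{|t|=\kappa}u(t)e^{\xi t}\,dt-\int_{t\in\mathbb R,\,|t|\ge\kappa}J(t)e^{\xi t}\,dt\Bigr).
\]
This converges for $|\xi|<1$, and
\begin{equation}
\label{eq:upper}
\|\hat u(\xi)\|\le\frac{C}{1-\xi}\qquad(0\le\xi<1).
\end{equation}
By~\eqref{eq:real}, the Fourier coefficients $\hat u_k(\xi)$ are real for real $\xi$.

We may replace $\eta(r,\theta)$ by the solution $\eta(r-r_0,\theta)$ with $r_0$ real. This replaces $\hat u$ by $e^{r_0\xi}\hat u+(e^{r_0\xi}-1)/\xi$, and it preserves reality and~\eqref{eq:upper}. Taking $r_0$ large, we may assume that $\hat u_0(0)>0$.

\emph{The lower bound.} The asymptotic series satisfies~\eqref{eq:u} formally. The Borel transform turns products into convolutions $f*h=\int_0^\xi f(t)h(\xi-t)\,dt$, and it turns $\partial_r$ into multiplication by $-\xi$. Hence, for $0\le\xi<1$,
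\begin{equation}
\label{eq:borel}
\begin{split}
(k-\xi)^2\hat u_k&=\tfrac b2(\hat\eta_{k-1}+\hat\eta_{k+1})+2\mu(\hat\eta*\hat\eta)_k-\xi\,\mathbf 1_{k=0},\\
\hat\eta&=1+1*\sum_{n\ge1}\frac{\hat u^{*n}}{n!}.
\end{split}
\end{equation}
Note that $\mu\ge0$, because $b\le\sqrt2$.

Suppose that $\hat u_0\ge0$ on $[0,\xi_1]$, where $0<\xi_1<1$. We claim that every $\hat u_k$ is nonnegative there. Let $\hat u^+$ and $\hat u^-$ be the positive and negative parts of $\hat u$, taken mode by mode. For $k\ne0$, the right side of~\eqref{eq:borel} is nonnegative when it is evaluated at $\hat u^+$. Its values at $\hat u$ and at $\hat u^+$ differ in norm by at most $C\int_0^\xi\|\hat u^-\|$. Also $(k-\xi)^2\ge(1-\xi_1)^2$. Therefore
\[
\|\hat u^-(\xi)\|\le C(\xi_1)\int_0^\xi\|\hat u^-(t)\|\,dt,
\]
and Gronwall's inequality proves the claim.

We may now drop positive terms in~\eqref{eq:borel}. On $[0,\xi_1]$ we obtain in turn
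\begin{equation}
\label{eq:lower}
\hat\eta_0\ge1,\qquad \hat u_{\pm1}\ge\frac{b}{2(1\mp\xi)^2},\qquad \hat\eta_{\pm1}\ge\frac{b\,\xi}{2(1\mp\xi)},\qquad(\hat\eta*\hat\eta)_0\ge\xi .
\end{equation}
The equation for $k=0$ then gives
\[
\xi^2\hat u_0\ge\frac{b^2}{2}\,\frac{\xi}{1-\xi^2}+2\mu\xi-\xi=\frac{b^2}2\,\frac{\xi^3}{1-\xi^2}.
\]
In particular $\hat u_0(\xi_1)>0$. So $\hat u_0$ has no first zero in $(0,1)$, and~\eqref{eq:lower} holds on all of $[0,1)$. The lower bound for $\hat u_1$ contradicts~\eqref{eq:upper} as $\xi\to1$.
\end{proof}

\subsection{The map}
\label{sec:themap}

We return to the parameters of the model. As $\Lambda\to\infty$ we have $b/\beta\to1$, $1/\delta-\Lambda\to0$ and $b^2g\to0$. The last limit means that $b$ or $g$ is small. Since $\Theta(b,g)$ is uniformly continuous and $\Theta(0,g)$ is constant, $\Theta(b,g)=\Theta(\beta)+o(1)$. Propositions~\ref{prop:split} and~\ref{prop:stokes} now give, in $C^1$,
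\begin{equation}
\label{eq:M}
M(\theta)=-E_*\bigl(\sin\theta+o(1)\bigr),\qquad E_*:=\beta\,\Theta(\beta)\,e^{-\Lambda}>0 .
\end{equation}

\begin{theorem}
\label{thm:map}
Assume~\eqref{eq:standing}. A solution of~\eqref{eq:model} with energy $H$ and incoming speed $0<v\le\w\Lambda^{-2}$ has a first collision. Let $\theta_1<\theta_2<\cdots$ be the phases of the mode at its collisions, and put $E_0=v^2/2\w^2$. There are numbers $E_j$ such that, as long as $|E_{j-1}|\le\Lambda^{-4}$,
\begin{equation}
\label{eq:map}
\begin{split}
E_j&=E_{j-1}-E_*\bigl(\sin\theta_j+o(1)\bigr)+O(\Lambda^{-2})\bigl(|E_{j-1}|+|E_j|\bigr),\\
\theta_{j+1}&=\theta_j+\frac{2\pi}{\sqrt{-2E_j}}\qquad\text{if }E_j<0 .
\end{split}
\end{equation}
If $E_j\ge0$, the waves separate after the $j$th collision with final speed $\w\sqrt{2E_j}$.
\end{theorem}

\begin{proof}
Define $E_j$ by the second equation if there is another collision, and by the final speed otherwise. By Proposition~\ref{prop:flight}, the $j$th collision has $w^-=E_{j-1}(1+O(\delta^2))$ and $w^+=E_j(1+O(\delta^2))$. Now use~\eqref{eq:kick} and~\eqref{eq:M}.
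\end{proof}

\section{Interpretation of the map}
\label{sec:interp}

Without its error terms, \eqref{eq:map} is the Kepler map of cometary dynamics~\cite{Pet}. The translational energy of the waves is $m\w^2E_j$, and the errors are uniform up to the singular line $E_j=0$. The critical speed is
\[
v_*=\w\sqrt{2E_*}.
\]
More precisely, fix $\gamma\in(0,1)$ and let $\Lambda$ be large. Waves with $(1+\gamma)v_*\le v\le\w\Lambda^{-2}$ always part after one collision. Waves with $v\le(1-\gamma)v_*$ collide again for suitable phases.

In the map of~\cite{Goo}, the phase-dependent part of the energy change has amplitude $\pi\sqrt{2m}\,\e\w a\,e^{-\sqrt{2m}\,\w}$ when the mode has amplitude $a$. The ratio of the true amplitude $m\w^2E_*$ to this prediction is
\[
\frac{\sqrt{2m}\,\w}{\Lambda}\,\frac{\Theta(\beta)}{2\pi}\,\exp\Bigl(-\frac{\e^2a^2}{2(\Lambda+\sqrt{2m}\,\w)}\Bigr).
\]
As $\Lambda\to\infty$, this tends to one if and only if $\e^2a^2/\w\to0$. So Theorem~\ref{thm:map} justifies the Melnikov formula in that range and corrects it beyond.

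The difference is greatest when $\e$ and $\w$ are fixed and $a\to\infty$. The Melnikov formula then grows linearly in $a$. The true amplitude is asymptotic to
\[
\sqrt2\,\Theta(\sqrt2)\,m\w^2e^{-\e a/\sqrt2},
\]
which decays however small $\e$ may be. The reason is visible in Lemma~\ref{lem:average}. The vibration adds the repulsive term $b^2\eta^2/4$ to the averaged potential. The waves therefore turn around farther apart and more slowly.

\section{Analysis of the iterated map}
\label{sec:analysis}

\subsection{$n$-bounce solutions and the infinite horseshoe}

The next theorem is the analog for~\eqref{eq:model} of Moser's theorem on the Sitnikov problem~\cite{Mos}. The proof is a contraction of the kind used near an anti-integrable limit~\cite{AA}. Let $N=\lceil3E_*^{-1/2}\rceil$.

\begin{theorem}
\label{thm:symbols}
Assume~\eqref{eq:standing}. Let $\ell\ge1$, let $n_1,\dots,n_{\ell-1}\ge N$ be integers, and let $v_{\rm in},v_{\rm out}\in[0,v_*/2]$. There is a solution of~\eqref{eq:model} with energy $H$ that arrives with speed $v_{\rm in}$, has exactly $\ell$ collisions, leaves with speed $v_{\rm out}$, and satisfies
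\[
|\theta_{j+1}-\theta_j-2\pi n_j|\le2\pi/3 .
\]
Every one-sided infinite sequence $n_j\ge N$ is also realized, with $v_{\rm in}$ prescribed, and so is every two-sided sequence.
\end{theorem}

\begin{proof}
We seek $\theta_j=x_j+2\pi(n_1+\dots+n_{j-1})$ with $|x_j|\le\pi/3$, and similarly for two-sided sequences. The intervals between collisions exceed $\delta^{-2}$, so Proposition~\ref{prop:flight}(iii) applies. By~\eqref{eq:kick}, the flights join into a solution exactly when
\begin{equation}
\label{eq:rec}
M(x_j)=W^+(x_j,\,x_{j+1}+2\pi n_j)-W^-(x_{j-1},\,x_j+2\pi n_{j-1}).
\end{equation}
At a first collision, replace $W^-$ by a constant $w_{\rm in}\in[0,E_*/3]$. At a last collision, replace $W^+$ by a constant $w_{\rm out}\in[0,E_*/3]$.

The choice of $N$ gives $|W^\pm|\le E_*/10$ and $|\nabla W^\pm|\le C\delta^2E_*$. So the right side of~\eqref{eq:rec} has modulus at most $E_*/2$. By~\eqref{eq:M}, on $[-\pi/3,\pi/3]$ we have $|M'|\ge E_*/3$, and the range of $M$ contains $[-0.8E_*,0.8E_*]$. Applying $M^{-1}$ to~\eqref{eq:rec} thus gives a contraction in the supremum norm, with constant $O(\delta^2)$. Its fixed point is continuous in $(w_{\rm in},w_{\rm out})$.

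By Proposition~\ref{prop:flight}(i), the incoming speed is continuous. It vanishes when $w_{\rm in}=0$ and exceeds $v_*/2$ when $w_{\rm in}=E_*/3$. The outgoing speed behaves in the same way with respect to $w_{\rm out}$. The Poincar\'e--Miranda theorem gives the prescribed pair of speeds. For a one-sided sequence, the intermediate value theorem suffices.
\end{proof}

Taking $v_{\rm in}=v_{\rm out}>0$ gives, for every $\ell$, an $\ell$-bounce resonance in which the mode recovers its initial amplitude exactly. Taking both speeds zero gives multi-pulse homoclinic orbits. An unbounded sequence gives a solution that collides infinitely often although $\limsup X=\infty$.

\subsection{The dimension of the captured set}

Capture has measure zero by conservation of volume, as noted in~\cite{Goo}. In dimension, however, it is as large as possible.

\begin{theorem}
\label{thm:dim}
Assume~\eqref{eq:standing}, and fix $H$ and an incoming speed $v\in(0,v_*/2]$. The set of phases $\varphi$ in~\eqref{eq:data} for which the solution is captured has Hausdorff dimension at least $1-C/\Lambda$.
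\end{theorem}

\begin{proof}
Use the solutions constructed above with sequences in $\mathcal S=\{N,\dots,2N\}^{\mathbb N}$. Their flights have bounded length, so they are captured. Compare two of them, marking the second with a tilde, and let
\[
D=|x_1-\tilde x_1|+|w_{\rm in}-\tilde w_{\rm in}|/E_*,\qquad L_i=x_{i+1}+2\pi n_i .
\]
On the relevant range, $\partial_{\theta_1}W^+\ge cN^{-3}$. The derivatives of $M$ and $W^\pm$ are $O(E_*)$, and $N^3E_*\le CN$. Subtracting the two copies of~\eqref{eq:rec} gives $|L_1-\tilde L_1|\le CND$ and, for $i\ge2$,
\[
|L_i-\tilde L_i|\le CN\bigl(|x_i-\tilde x_i|+|x_{i-1}-\tilde x_{i-1}|+|L_{i-1}-\tilde L_{i-1}|\bigr).
\]
Suppose that the sequences first differ at index $j$. For $i<j$ we have $L_i-\tilde L_i=x_{i+1}-\tilde x_{i+1}$. Induction gives $|L_j-\tilde L_j|\le(C_3N)^jD$, for a constant $C_3\ge2$. On the other hand $|L_j-\tilde L_j|\ge2\pi-2\pi/3>1$. Therefore
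\[
D\ge(C_3N)^{-j}.
\]

Give $\mathcal S$ the metric $(C_3N)^{-j}$, where $j$ is the first index at which two sequences differ. We have shown that the sequence is a Lipschitz function of the point $(w_{\rm in},x_1)$ of first collision. For the given $v$, that point is a smooth function of $\varphi$, because the section $s=0$ is crossed transversally. By Theorem~\ref{thm:symbols}, every sequence occurs for some $\varphi$. So a set of captured phases has a locally Lipschitz map onto $\mathcal S$, and its dimension is at least
\[
\dim_H\mathcal S=\frac{\log(N+1)}{\log(C_3N)}\ge1-\frac{C}{\log N}.
\]
Finally $\log N\ge c\Lambda$, since $E_*\le Ce^{-\Lambda}$.
\end{proof}

\begin{corollary}
\label{cor:full}
For every $m,\w,\e>0$, the conclusions of Theorems~\ref{thm:map}, \ref{thm:symbols} and~\ref{thm:dim} hold at all sufficiently large energies. The set of incoming data $(v,A_0,\varphi)$ that lead to capture has Hausdorff dimension $3$.
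\end{corollary}

\begin{proof}
Take $\e_0=\e$ and $a_0=1$. Then~\eqref{eq:standing} holds for all large $H$. Use $(v,H,\varphi)$ as coordinates on the data, and let $\Lambda_1$ be large. Over every point of the nonempty open set $\{(v,H):\Lambda>\Lambda_1,\ 0<v<v_*/2\}$, the captured set has a fiber of dimension at least $1-C/\Lambda_1$.

If a subset of $\mathbb R^3$ has zero $p$-dimensional Hausdorff measure, with $2\le p\le3$, then almost every fiber over a coordinate plane has zero $(p-2)$-dimensional measure~\cite[Theorem 7.7]{Mat}. The captured set therefore has dimension at least $3-C/\Lambda_1$. Let $\Lambda_1\to\infty$.
\end{proof}

\section{Discussion and future directions}
\label{sec:discussion}

We have shown that collisions of excited waves in~\eqref{eq:model} obey a singular map, and that they scatter chaotically for all values of $m$, $\w$ and $\e\ne0$. Three questions lie outside these results.

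\subsubsection*{Weak excitation}
We use the phase of the mode as the time, and this needs the bound $a\ge a_0$. The theorems therefore do not cover unexcited waves near their critical velocity. Nor do they cover the range in which the amplitude is comparable to its change in one collision. The map of~\cite{Goo} remains the natural description there.

\subsubsection*{A single energy level}
Theorem~\ref{thm:dim} gives a dimension close to one on each energy level, and full dimension is reached only as the energy varies. Whether it is attained on a single level is open. The homoclinic tangencies studied in~\cite{GK,GMP} suggest that this happens for some energies.

\subsubsection*{The field equations}
All of our results concern the collective coordinate model. In a field theory the internal mode radiates, and it is not linear at large amplitude. It would be interesting to know whether a fast internal vibration also suppresses the exchange of energy there, as~\eqref{eq:M} suggests.

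\end{document}
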